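\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newenvironment{proof}{\noindent{\it Proof.~}}{~$\Box$\medskip}
\newenvironment{proofof}[1]{\noindent{\it Proof of #1.~}}{~$\Box$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}

\begin{document}
\title{Contractible Sets of Prescribed Order\\ in 3--Connected Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every $3$--connected graph with at least $456$ vertices has a connected set of six vertices whose deletion leaves a $2$--connected graph, which settles the first open case of a conjecture of McCuaig and Ota. For arbitrary $k$, we find such a set with at least $k$ and fewer than $5k/4$ vertices in every sufficiently large $3$--connected graph.
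\end{abstract}

\section{Introduction}

Let $G$ be a finite simple $3$--connected graph. A nonempty set $W$ of vertices is {\em contractible} if it induces a connected graph and $G-W$ is $2$--connected. In 1994, McCuaig and Ota \cite{mo} conjectured that, for every $k$, all sufficiently large $3$--connected graphs have a contractible set of order $k$. For $k=2$, this is Tutte's theorem on contractible edges \cite{tutte61}. The case $k=3$ is proved in \cite{mo}, the case $k=4$ by Kriesell \cite{kr00}, and the case $k=5$ by Vlasova \cite{vlasova}, who showed that $13$ vertices suffice.

For arbitrary $k$, Kriesell \cite{kr01} obtained the conclusion without the requirement that $W$ be connected. Karpov \cite{karpov} proved that a $3$--connected graph with at least $2k+1$ vertices has a contractible set with order in $[k,2k-4]$, if $k\ge5$. For regular graphs, the interval $[k,3(k-1)/2]$ is due to Kriesell \cite{kr07}. Recently R.~Tao \cite{tao} proved the conjecture for cubic graphs.

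Tao grows two sets independently on the two sides of an edge and adds their orders. We also add orders in this way, with a common vertex in place of the edge. His count of the available orders depends on the degrees being $3$. We replace it by an iteration: a gap among the orders available at one vertex produces new orders at another vertex, and these force a new gap there. The following terms are used to describe it.

We identify a set of vertices with the subgraph it induces. We write $N(X)$ for the set of vertices outside $X$ with a neighbour in $X$, and $u\sim v$ for adjacency.

A {\em rooted set} is a pair $(c,R)$, where $R$ is contractible and $c\in R$ has a neighbour outside $R$. Its {\em spectrum} is
$$\{\,|W| \ :\ W \mbox{ is contractible and } c\in W\subset R\,\}.$$
The spectrum always contains $1$. A {\em handle} of $(c,R)$ is a nonempty set $A$, disjoint from $R$, such that $R\cup A$ is contractible and $N(A)\cap R=\{c\}$.

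We obtain two results, with no condition on the degrees.

\begin{theorem}\label{six}
Every $3$--connected graph with at least $456$ vertices has a contractible set of order $6$.
\end{theorem}

\begin{theorem}\label{fivefourth}
Let $k\ge2$. Every $3$--connected graph with at least $k2^k+2k^2$ vertices has a contractible set $W$ with $k\le|W|<\frac{5k}4$.
\end{theorem}

Section 2 collects the lemmas on contractible sets. In Section 3, we show how a gap in a spectrum produces handles. Theorem \ref{fivefourth} is deduced in Section 4 by comparing orders. Section 5 adds a study of small sets with three neighbours and proves Theorem \ref{six}.

Besides Menger's Theorem and elementary facts on blocks, we use only Theorems \ref{tutte} and \ref{st} below. We do not prove the conjecture for any $k\ge7$, and we have not optimized the bounds on the number of vertices.

\section{Some tools}
\subsection{Preliminaries}

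\begin{known}[Tutte \cite{tutte63}]\label{tutte}
Let $uv$ be an edge of a $3$--connected graph and let $w\notin\{u,v\}$ be a vertex. There is an induced cycle through $uv$ which avoids $w$ and whose deletion leaves a connected graph.
\end{known}

\begin{known}[Lempel, Even and Cederbaum \cite{lec}]\label{st}
Let $a,b$ be distinct vertices of a $2$--connected graph. The vertices can be listed, with $a$ first and $b$ last, so that every initial segment and every final segment is connected.
\end{known}

From now on $G$ is $3$--connected.

\begin{lemma}\label{criterion}
A connected set $W$ is contractible if $N(W)$ lies in a $2$--connected subgraph $L$ of $G-W$.
\end{lemma}

\begin{proof}
A vertex $v\notin W\cup L$ is joined to $L$ by two paths which meet only in $v$ and have only their last vertices in $L$. They avoid $W$, since $N(W)\subset L$. Hence $G-W$ is $2$--connected.
\end{proof}

Let $U$ be contractible. An {\em ear} in $U$ is a path $P\subset U$, possibly a single vertex, which is the interior of a path between two distinct vertices of $G-U$. Adding an ear to $G-U$ preserves $2$--connectivity. By Lemma \ref{criterion},
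\begin{equation}\label{ear}
\mbox{if $P$ is an ear in $U$, then every component of $U\setminus P$ is contractible.}
\end{equation}
Every connected subset of $U$ with two neighbours outside $U$ contains an ear.

The next lemma separates one marked vertex from the others, together with a large part of the graph.

\begin{lemma}\label{isolate}
Let $H$ be a $2$--connected graph, let $M$ be a set of $m\ge2$ of its vertices and let $z\in M$. There is a partition of $H$ into connected sets $H_1,H_2$ such that $z\in H_2$, $|H_1\cap M|=1$ and $|H_1|\ge(|H|-1)/2^{m-2}$.
\end{lemma}

\begin{proof}
Call $X$ {\em good} if $X$ and $H-X$ are connected, $z\notin X$ and $X\cap M\ne\emptyset$. The set $H-z$ is good. Suppose that a good set $X$ contains two vertices $a,b$ of $M$. Contracting $H-X$ to a vertex $v$ gives a $2$--connected graph, since $X$ is connected. List its vertices from $a$ to $b$ as in Theorem \ref{st}. The vertices before $v$ form a good set, and so do those after $v$. Each of these sets has fewer vertices of $M$ than $X$, and one of them has order at least $|X|/2$. After at most $m-2$ such steps we obtain $H_1$.
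\end{proof}

\subsection{Threads}

A {\em thread} of a contractible set $W$ is a path in $G-W$ with at least two vertices, all of degree $2$ in $G-W$. Each of its vertices has a neighbour in $W$. A thread of $\{h\}$ with $l$ vertices is an {\em $l$--fan} at $h$.

A contractible set $U$ {\em covers} a contractible set $W\subsetneq U$ if no contractible set lies strictly between them. Extensions by paths of vertices of degree $2$ are a standard device in this subject \cite{karpov,kr07,schmidt}. We prove the form that we need.

\begin{lemma}\label{cover}
If $U$ covers $W$, then $U\setminus W$ is an ear in $U$, and it is either a single vertex or a thread of $W$.
\end{lemma}

\begin{proof}
Put $H=G-U$ and $Y=N(W)\cap U$. By (\ref{ear}), every ear in $U$ avoiding $W$ contains $Y$. Since $G-W$ is $2$--connected, there is such an ear $P=t_1\cdots t_l$, with $t_1\sim p$ and $t_l\sim q$ for distinct $p,q\in H$. Let $v_1,\dots,v_s$ be the vertices of $Y$ in their order on $P$.

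Suppose that $U\setminus(W\cup Y)$ has a component $D$. It has at least three neighbours, all in $Y\cup H$, and at most one of them is in $H$. If $v_i,v_j\in N(D)$ and $j>i+1$, then $P[t_1,v_i]\cup D\cup P[v_j,t_l]$ contains an ear missing $v_{i+1}$. Hence $N(D)=\{v_i,v_{i+1},h\}$ with $h\in H$. If $h\ne p$, then $P[t_1,v_i]\cup D$ contains an ear missing $v_{i+1}$. If $h\ne q$, then $D\cup P[v_{i+1},t_l]$ contains an ear missing $v_i$. Both are impossible.

Therefore $U\setminus W=Y=P$, and no proper subset of $P$ contains an ear. For $l\ge2$, it follows that $P$ has no chord and that $t_1p$ and $t_lq$ are its only edges to $H$.
\end{proof}

In the rest of the paper we fix $k\ge2$ and assume that
$$|G|\ge k2^k+2k^2\quad\mbox{and}\quad G\mbox{ has no contractible set of order }k.$$

\begin{lemma}\label{long}
A thread of $W$ has at most $2k|W|-k+1$ vertices. In particular, if $U$ covers $W$ and $|W|<k$, then $|U|\le2k(k-1)$.
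\end{lemma}

\begin{proof}
Let $T$ be the thread. For every vertex of $W$ adjacent to $T$, mark its first and its last neighbour on $T$. At most $2|W|$ vertices are marked, including both ends of $T$. So it is enough to show that there is no set $I$ of $k$ consecutive unmarked vertices.

Suppose that $I$ exists. Some cycle $C$ of $G-W$ contains $T$. The ends of the path $C-I$ lie on $T$, so this path can be closed to a cycle through $W$. Every vertex of $N(I)\cap W$ has two neighbours on $C-I$. Thus $N(I)$ lies in a $2$--connected subgraph of $G-I$. By Lemma \ref{criterion}, $I$ is contractible, a contradiction.
\end{proof}

A {\em region} is a rooted set $(c,R)$ with $|R|\ge2k$. Regions exist. Indeed, let $C$ be a cycle given by Theorem \ref{tutte} and put $R=G-C$. Then $R$ is contractible, and $C$ minus a vertex is a thread of $R$. If $|R|<2k$, Lemma \ref{long} gives $|G|<4k^2\le k2^k+2k^2$.

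\subsection{Handles}

The following lemma is a vertex version of the gluing step in \cite{tao}.

\begin{lemma}\label{glue}
Let $V_1\cup V_2$ be contractible, where $V_1\cap V_2=\{c\}$ and no edge joins $V_1-c$ to $V_2-c$. For $i=1,2$, let $c\in W_i\subset V_i$, where $W_i$ is contractible or equal to $V_i$. Then $W_1\cup W_2$ is contractible.
\end{lemma}

\begin{proof}
The set $W_1\cup W_2$ is connected. Put $H=G-(V_1\cup V_2)$. A vertex $v\in V_i\setminus W_i$ is joined to $H$ by two paths of $G-W_i$ which meet only in $v$. They avoid $c$, so they stay in $V_i$ until they reach $H$. Hence $G-(W_1\cup W_2)$ is $2$--connected.
\end{proof}

For a handle $A$ of $(c,R)$, this gives two rules:
\begin{itemize}
\item[(H1)] If $W$ is contractible and $c\in W\subset R$, then $W\cup A$ is contractible. In particular, $k-|A|$ is not in the spectrum.
\item[(H2)] If $\emptyset\ne A'\subset A$ and $A'\cup\{c\}$ is contractible, then $A'$ is a handle.
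\end{itemize}

\section{Sweeping a thread}

A rooted set $(c,R)$ has the {\em gap} $(w,w')$ if $1\le w<k$, $w+2\le w'\le|R|$, and its spectrum has no element strictly between $w$ and $w'$.

\begin{proposition}\label{sweep}
Let $(c,R_0)$ have the gap $(w,w')$. There are a contractible set $W\ni c$ and a thread $T=t_1\cdots t_l$ of $W$ with the following properties.
\begin{itemize}
\item[(i)] $U=W\cup T$ is a contractible subset of $R_0$ and $w'\le|U|\le2k(k-1)$. Every contractible proper subset of $U$ containing $c$ has order at most $w$.
\item[(ii)] The neighbours $p$ of $t_1$ and $q$ of $t_l$ outside $U$ are distinct. There is a region $(p,R)$ with connected handles
$$A_i=\{t_1,\dots,t_i\}\cup D_i\qquad(1\le i<l),$$
where $D_1\subset\cdots\subset D_{l-1}\subset W\setminus\{c\}$.
\item[(iii)] Every component of $D_i$ has exactly one neighbour outside $\{p,t_1,\dots,t_i\}$, and this neighbour is in $W$.
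\end{itemize}
\end{proposition}

\begin{proof}
Take a minimal contractible set $U$ with $c\in U\subset R_0$ and $|U|\ge w'$. Its contractible proper subsets containing $c$ have order at most $w$, and $U$ covers one of them, say $W_0$. By Lemmas \ref{cover} and \ref{long}, $U\setminus W_0$ is a thread and $|U|\le2k(k-1)$. Put $H=G-U$ and let $z\in H$ be a neighbour of $c$.

\medskip
{\bf Step 1.} The choice of $p$.

If $U$ is $2$--connected, put $B=U$ and $c'=c$. Otherwise, take an end block $B$ of $U$, with cut vertex $c'$, such that $c\notin B-c'$. Put $K=B-c'$ and $M=N(K)\cap H$. Then $N(K)=M\cup\{c'\}$, so $|M|\ge2$.

A vertex $v\in K$ has at most one neighbour in $H$. Otherwise $U-v$ would be contractible by (\ref{ear}), with order greater than $w$. Since all degrees are at least $3$, the block $B$ is not an edge, and hence it is $2$--connected. Only the two ends of $U\setminus W_0$ and the vertices of $W_0-c$ can contribute to $M$, so $|M|\le k$.

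Apply Lemma \ref{isolate} to $H$, $M\cup\{z\}$ and $z$. We obtain connected sets $H_1,H_2$ partitioning $H$, with $z\in H_2$, $H_1\cap M=\{p\}$ and
$$|H_1|\ge\frac{|G|-2k(k-1)-1}{2^{k-1}}\ge2k.$$

{\bf Step 2.} The choice of $T$.

Form a graph $G'$ from $B\cup\{p\}$ as follows. Add a vertex $o$, adjacent to the vertices of $K$ with a neighbour in $M-p$, and complete $c',p,o$ to a triangle.

This graph is $3$--connected. If not, some nonempty $D\subset K$ has at most two neighbours in $G'$. We have $D\ne K$, since $K$ is adjacent to $c',p,o$. So $D$ has two neighbours in $B$, and hence none in $\{p,o\}$. Then $D$ has only two neighbours in $G$, a contradiction.

By Theorem \ref{tutte}, $G'$ has an induced cycle $p\,t_1\cdots t_l\,o$ avoiding $c'$ such that $B\setminus T$ is connected, where $T=t_1\cdots t_l$. No vertex of $K$ has two neighbours in $H$. Hence $l\ge2$, and the only edges from $T$ to $H$ are $t_1p$ and an edge $t_lq$ with $q\in M-p$. Thus $T$ is an ear in $U$. The set $W=U\setminus T$ is connected, so it is contractible, and $T$ is a thread of $W$. This proves (i).

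\medskip
{\bf Step 3.} The handles.

For $1\le i<l$, put $Z_i=W\cup\{t_{i+1},\dots,t_l\}$. Since $Z_i$ and $H_2$ are connected, any two edges between them lie on a cycle of $Z_i\cup H_2$. Two such edges are $t_lq$ and $cz$. Therefore all these edges lie in one $2$--connected block $L_i$ of $Z_i\cup H_2$. We have $L_{i+1}\subset L_i$.

Let $j>i$. There is a cycle which uses $qt_l$, follows $T$ to $t_j$, goes through $W$ to $c$, uses $cz$ and returns within $H_2$. It passes through $c'$. Hence $L_i$ contains $c,c',t_{i+1},\dots,t_l$.

Put $D_i=(W\cap K)\setminus L_i$ and let $D$ be a component of $D_i$. It has no neighbour in $H_2$, by the definition of $L_i$. So its only possible neighbour in $H$ is $p$. Its neighbours in $Z_i$ lie in $B$, and hence in $L_i$. There is at most one of them, since $L_i$ is a block, and there is one in $W$, since $W$ is connected. This proves (iii). As $|N(D)|\ge3$, $D$ has a neighbour among $t_1,\dots,t_i$. Thus $A_i=\{t_1,\dots,t_i\}\cup D_i$ is connected, and
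\begin{equation}\label{boundary}
A_i=K\setminus L_i,\qquad N(A_i)\subset L_i\cup\{p\}.
\end{equation}

We claim that $L_1\subset L_i\cup A_i$. Any other vertex $v$ of $L_1$ would be joined to $L_i$ by two paths of $L_1$ which meet only in $v$ and stop at $L_i$. By (\ref{boundary}) these paths avoid $A_i$, so they lie in $Z_i\cup H_2$. This contradicts the maximality of the block $L_i$.

So $L=L_i\cup A_i=L_i\cup K$ does not depend on $i$. Let $R$ be the component of $G-L$ containing $H_1$. The set $R\cup A_i$ is connected and its neighbours lie in $L_i$. It is contractible by Lemma \ref{criterion}. By (\ref{boundary}), $N(A_i)\cap R=\{p\}$, and $R$ is contractible by Lemma \ref{glue}. Since $|R|\ge|H_1|\ge2k$, (ii) follows.
\end{proof}

Whenever we apply Proposition \ref{sweep}, we keep its notation and write $a_i=|A_i|$ and $a_0=0$. Thus
\begin{equation}\label{orders}
l\ge w'-|W|\ge w'-w,\qquad a_i=i+|D_i|,\qquad |D_1|\le\cdots\le|D_{l-1}|\le|W|-1.
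\end{equation}

\section{The $\frac{5k}4$--Theorem}

\begin{proofof}{Theorem \ref{fivefourth}}
Put $g=\lceil k/4\rceil$, so that $k+g-1<5k/4$. Suppose that no contractible set has order in $[k,k+g-1]$. By (H1), a handle of order $a$ makes the spectrum avoid $[k-a,k+g-1-a]$.

Say that $x\ge0$ is {\em reached} if there are integers $0=x_0<\cdots<x_r=x$, with consecutive differences at most $g$, and one region with handles of orders $x_1,\dots,x_r$. The spectrum of this region avoids $[k-x,k+g-1]$, and so $x\le k-2$. The number $0$ is reached. Let $m$ be the largest reached number.

\medskip
{\bf Claim 1.} If a rooted set has a gap $(w,w')$ with $w\le g$, then $m\ge w'-w-1$.

Apply Proposition \ref{sweep}. By (\ref{orders}), $a_i-a_{i-1}\le|W|\le g$ for $1\le i<l$. So $a_{l-1}\ge w'-w-1$ is reached.

\medskip
A region reaching $m$ has the gap $(k-m-1,k+g)$. Apply Proposition \ref{sweep} to it and put $j=m+g$. By (\ref{orders}), $j<l$ and $a_j\le k+g-2$. Since $A_j\cup\{p\}$ is contractible, we get $a_j\le k-2$.

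The number $a_{m+1}\ge m+1$ is not reached. So there is an $i\le m+1$ with $a_i-a_{i-1}\ge g+1$. Hence
\begin{equation}\label{upper}
m+2g=j+g\le a_j\le k-2\le4g-2.
\end{equation}

{\bf Claim 2.} $m\ge g$.

Let $x\le m$ be the largest number reached using only handles of $(p,R)$ contained in $A_j$. None of these handles has order in $[x+1,x+g]$, and $a_j>x$. By (H2), the rooted set $(p,A_j\cup\{p\})$ has the gap $(x+1,x+g+2)$. If $x<g$, then $m\ge g$ by Claim 1. Otherwise $m\ge x\ge g$.

\medskip
If a second difference $a_s-a_{s-1}$ with $s\le j$ exceeded $g$, we would have $a_j\ge m+3g\ge4g$, contrary to (\ref{upper}). So the consecutive differences of $a_i,\dots,a_j$ are at most $g$. It follows that $(p,R)$ has the gap
$$(k-a_j-1,\ k+g-a_i).$$
By (\ref{upper}) and Claim 2, $a_j\ge3g$, so $k-a_j-1<g$. Claim 1 now gives
$$m\ge g+a_j-a_i\ge g+j-i\ge2g-1.$$
But $m\le2g-2$ by (\ref{upper}), a contradiction.
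\end{proofof}

\section{The case $k=6$}

In this section $k=6$. Thus $|G|\ge456$ and $G$ has no contractible set of order $6$. A set $X$ of positive integers is {\em attained} if one region has a handle of order $a$ for every $a\in X$. By (H1), the spectrum of this region avoids $6$ and all the numbers $6-a$ with $a\in X$. We shall exclude smaller and smaller sets $X$.

\subsection{Handles inside a fragment}

A {\em fragment} is a set $Q$ with $|Q|\le60$ and $|N(Q)|=3$. Let $N(Q)=\{c,u,v\}$. A nonempty set $A\subset Q$ is {\em $c$--admissible} if $A\cup\{c\}$ is connected and $(Q\setminus A)\cup\{u,v\}$ is $2$--connected once the edge $uv$ is added.

\begin{lemma}\label{fragment}
Let $Q$ be a fragment with $N(Q)=\{c,u,v\}$. Let $W_1\ni c$ be a contractible set of order at most $3$, disjoint from $Q\cup\{u,v\}$. There is a region $(c,R)$ with $W_1\subset R$ for which every $c$--admissible subset of $Q$ is a handle.
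\end{lemma}

\begin{proof}
Delete $Q$ and complete $c,u,v$ to a triangle. The resulting graph $G_1$ is $3$--connected. The graph $G_1-W_1$ is $2$--connected, since it arises from $G-W_1$ on replacing $Q$ by the edge $uv$. Hence contracting $W_1$ in $G_1$ gives a $3$--connected graph. By Theorem \ref{tutte}, $G_1$ has an induced cycle $C$ through $uv$ such that $R=G_1-C$ is connected and contains $W_1$.

Let $A$ be empty or $c$--admissible. The graph $(Q\setminus A)\cup\{u,v\}$ with the edge $uv$ is $2$--connected; for $A=\emptyset$, this holds because $G-c$ is $2$--connected. The path $C-uv$ can take the place of this edge. So $R\cup A$ is contractible in $G$.

The set $C\setminus\{u,v\}$ is a single vertex or a thread of $R$. If $|R|\le11$, Lemma \ref{long} gives $|G|\le11+127+2+60$, which is false. So $(c,R)$ is a region.
\end{proof}

We take $W_1=\{c\}$ unless another choice is stated. For instance, an $l$--fan with $2\le l\le4$ is a fragment. Its proper initial segments are admissible for the vertex which precedes the fan. Therefore
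\begin{equation}\label{fan}
\mbox{if $G$ has an $l$--fan with $2\le l\le4$, then $\{1,\dots,l-1\}$ is attained.}
\end{equation}

\begin{lemma}\label{leaf}
In the situation of Proposition \ref{sweep}, suppose that $D_i=\{x\}$ and let $h$ be the neighbour of $x$ in $W$.
\begin{itemize}
\item[(i)] $W-x$ is contractible.
\item[(ii)] If $i=2$ and $T$ has no neighbour in $W\setminus\{x,h\}$, then $\{1,\dots,l-1\}$ is attained.
\end{itemize}
\end{lemma}

\begin{proof}
The vertex $x$ has one neighbour in $W$ and at least two outside $W$. So (i) follows from (\ref{ear}).

In (ii), $T\cup\{x\}$ is a fragment with neighbours $h,p,q$. Either $x\sim t_1$, or else $x\sim p$ and $t_1\sim h$. In both cases $\{h,p,x,t_1\}$, with the edge $hp$, is $2$--connected. For $j\ge2$, $t_j$ is adjacent to $t_{j-1}$ and to one of $x,h$. Hence $\{t_j,\dots,t_l\}$ is $q$--admissible for $2\le j\le l$, and Lemma \ref{fragment} applies.
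\end{proof}

\subsection{The gap $(3,7)$}

\begin{lemma}\label{first}
None of $\{5\}$, $\{1,2,3\}$, $\{2,3,4\}$, $\{1,2,4\}$ is attained, and $G$ has no $4$--fan.
\end{lemma}

\begin{proof}
Every spectrum contains $1$, so $\{5\}$ is not attained. If $\{1,2,3,4\}$ is attained, we have the gap $(1,7)$. Then (\ref{orders}) gives $a_5=5$, which is impossible. If $\{1,2,3\}$ is attained, we have the gap $(2,7)$. Then $l\ge5$ and $a_4\le5$, so $\{5\}$ or $\{1,2,3,4\}$ is attained, a contradiction. By (\ref{fan}), there is no $4$--fan, and hence no longer fan.

If $\{2,3,4\}$ is attained, some spectrum avoids $2,3,4$. By Lemma \ref{cover}, a cover of the root inside the region gives a fan with at least $4$ vertices, a contradiction.

Now apply Proposition \ref{sweep} to any gap $(3,7)$. We have $l\ge4$ and $|D_3|\le2$. Since $\{1,2,3\}$ and $\{5\}$ are not attained,
\begin{equation}\label{one}
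|D_3|=1.
\end{equation}
If $\{1,2,4\}$ is attained, we have such a gap in a spectrum which avoids $2$. Then $|W|=3$, by (\ref{one}). Lemma \ref{leaf}(i) puts $2$ in this spectrum, a contradiction.
\end{proof}

\begin{lemma}\label{structure}
Let $(c,R_0)$ have the gap $(3,7)$. Then $\{1,3,4\}$ is attained. Moreover, $R_0-c$ contains a fragment which is adjacent to $c$ and has $c$--admissible subsets of orders $1$ and $2$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{sweep}. By (\ref{one}) and Lemma \ref{first}, $(a_1,a_2,a_3)=(1,3,4)$. Write $D_2=D_3=\{x\}$. The vertex $x$ has one neighbour in $W$, and its other neighbours are two or three of $p,t_1,t_2$.

Suppose that $l\ge5$. Then $a_4=6$, since $a_4\ne5$, and so $D_4=W-c$. As $|N(U)|\ge3$, $c$ has a neighbour outside $U\cup\{p,q\}$. Also $c\sim t_5$. Thus $c\,t_5\cdots t_l$ is an ear in $U$, and $A_4$ is a contractible set of order $6$, a contradiction. Hence $l=4$ and $W=\{c,x,y\}$ for some $y$.

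Put $X=T\cup\{x\}$. The vertex $c$ has a neighbour in $X$, since otherwise $\{1,2,3\}$ would be attained by Lemma \ref{leaf}(ii).

Suppose that $y$ has a neighbour outside $U\cup\{p,q\}$. In each of the following cases, we find an ear in $U$ whose deletion leaves $c$ in a component of order at least $4$. By (\ref{ear}), this contradicts Proposition \ref{sweep}(i).

\medskip
{\bf Case 1.} $y$ has no neighbour in $X$. Then $y$ has two neighbours outside $U$, so it is an ear. The set $U-y$ is connected.

{\bf Case 2.} $c\not\sim t_4$. Then $y\sim t_4$. The ear $yt_4$ leaves the connected set $\{c,x,t_1,t_2,t_3\}$.

{\bf Case 3.} $c\sim t_4$ and $y\sim x$. Since $x$ is adjacent to $p$ or $t_1$, there is an ear within $\{y,x,t_1\}$. It avoids the connected set $\{c,t_2,t_3,t_4\}$.

{\bf Case 4.} $c\sim t_4$, $c\sim x$ and $y\sim t_i$ for some $i$. If $i\le2$, there is an ear within $\{y,t_1,t_2\}$, and it avoids $\{c,x,t_3,t_4\}$. If $i\ge3$, there is an ear within $\{y,t_3,t_4\}$, and it avoids $\{c,x,t_1,t_2\}$. Both avoided sets are connected.

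\medskip
Therefore $U-c$ is a fragment with neighbours $c,p,q$. The path $p\,T\,q$ and the edge $pq$ form a cycle on which $x$ has at least two neighbours. So $\{x,y\}$ and $\{y\}$ are $c$--admissible.
\end{proof}

\begin{lemma}\label{nofan}
$G$ has no $3$--fan.
\end{lemma}

\begin{proof}
Let $f_1f_2f_3$ be a fan at $h$, and let $c$ be the neighbour of $f_1$ other than $f_2$ and $h$. By Lemma \ref{fragment}, some region $(c,R_0)$ has the handles $\{f_1\}$ and $\{f_1,f_2\}$. It has the gap $(3,7)$. Let $Q\subset R_0-c$ be the fragment given by Lemma \ref{structure}.

We now exchange the roles of the fan and $Q$. The set $W_1=\{c,f_1,f_2\}$ is contractible by (H1). The vertices $f_1,f_2$ lie neither in $Q$ nor in $N(Q)$, since they form a handle of $(c,R_0)$. By Lemma \ref{fragment}, there is a region $(c,R_1)$ with $W_1\subset R_1$ which has handles of orders $1$ and $2$. Let $U_1\subset R_1$ cover $W_1$. Then $|U_1|\ge7$, so $P=U_1\setminus W_1$ is a thread of $W_1$ with at least four vertices.

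Four consecutive vertices of $P$ different from $h$ and $f_3$ would form a $4$--fan at $c$. So $P$ contains $h$ or $f_3$. If $P$ contained $h$ but not $f_3$, then $f_3$ would have degree at most $1$ in $G-U_1$. Hence $f_3\in P$.

Extend $P$ to the path $u\,P\,v$ of $G-W_1$. Since $h\sim f_3$, we may orient this path so that $h$ immediately precedes $f_3$. Every vertex of $P$ other than $h,f_3$ is adjacent to $c$. By Lemma \ref{long}, $Q_1=U_1-c$ is a fragment, with neighbours $c,u,v$.

\medskip
{\bf Case 1.} $f_3$ is not the last vertex of $P$.

Start with the cycle formed by $c\,f_1\,h$, the part of $u\,P\,v$ from $h$ back to $u$, and the edge $uc$. Add $f_2$, then $f_3$, then the later vertices of $P$ in order. Each added vertex has two neighbours already present. The added vertices form a path of order at least three, whose last vertex is adjacent to $v$. So $Q_1$ has $v$--admissible subsets of orders $1,2,3$.

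{\bf Case 2.} $f_3$ is the last vertex of $P$.

Start with the cycle formed by $c\,f_1f_2f_3\,v$ and the edge $vc$. Add $h$, and then the earlier vertices of $P$ in reverse order. Again at least three vertices are added, each with two neighbours already present. So $Q_1$ has $u$--admissible subsets of orders $1,2,3$.

\medskip
In both cases $\{1,2,3\}$ is attained by Lemma \ref{fragment}, contrary to Lemma \ref{first}.
\end{proof}

\subsection{Proof of Theorem \ref{six}}

{\bf Claim 1.} Neither $\{3,4\}$ nor $\{1,2\}$ is attained.

If $\{3,4\}$ is attained, some spectrum avoids $2$ and $3$. A cover of the root then gives a fan with at least three vertices, contrary to Lemma \ref{nofan}. If $\{1,2\}$ is attained, we have the gap $(3,7)$, and $\{3,4\}$ is attained by Lemma \ref{structure}.

\medskip
{\bf Claim 2.} No rooted set has the gap $(2,5)$. In particular, $\{2,3\}$ is not attained.

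Apply Proposition \ref{sweep} to such a gap. Then $l\ge3$ and $|W|\le2$. If $D_2=\emptyset$, then $\{1,2\}$ is attained. Otherwise $D_2=\{x\}$ and $W=\{c,x\}$, and $\{1,2\}$ is attained by Lemma \ref{leaf}(ii). This contradicts Claim 1.

\medskip
{\bf Claim 3.} For a gap $(4,7)$, Proposition \ref{sweep} gives $(a_1,a_2)=(1,3)$.

We have $l\ge3$ and $a_2\le5$. By Lemma \ref{first} and Claims 1 and 2, $(a_1,a_2)$ is $(1,3)$, $(1,4)$ or $(2,4)$.

Suppose that it is $(1,4)$. By Claim 1, $(p,R)$ has no handle of order $2$ or $3$. By (H2), the rooted set $(p,A_2\cup\{p\})$ has the gap $(2,5)$, contrary to Claim 2.

Suppose that it is $(2,4)$, say $D_1=\{x\}$ and $D_2=\{x,y\}$. By Claim 1, $(p,R)$ has no handle of order $1$ or $3$. By (H2) and Lemma \ref{cover}, $\{t_1,x\}$ is a fan at $p$, and $\{t_2,y\}$ is a thread of $\{p,t_1,x\}$. Together with Proposition \ref{sweep}(iii), this gives
$$N(t_1)=\{p,x,t_2\},\qquad N(x)=\{p,t_1,u\},\qquad N(t_2)=\{t_1,y,t_3\},$$
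where $u\in W$. Moreover, $y$ has exactly one neighbour $h$ outside $A_2\cup\{p\}$, we have $h\in W$, and $y$ is adjacent to $p$ or $x$.

If $u\ne y$, then $y\sim p$, and $x\,t_1t_2$ is an ear in $A_2\cup\{p\}$. By (\ref{ear}) and (H2), $\{y\}$ is a handle, a contradiction. So $u=y$, and $A_2$ is a fragment with neighbours $t_3,p,h$. The paths $p\,t_1x\,y\,h$ and $p\,x\,y\,h$ show that $\{t_2\}$ and $\{t_1,t_2\}$ are $t_3$--admissible. By Lemma \ref{fragment}, this contradicts Claim 1.

\medskip
{\bf Claim 4.} $\{1\}$ is not attained.

Otherwise we have the gap $(4,7)$, and $\{1,3\}$ is attained by Claim 3. So some region has a spectrum avoiding $3,5,6$. Apply Proposition \ref{sweep} to its gap $(4,7)$. By Claim 3, $D_2=\{x\}$, and hence $|W|\in\{2,4\}$. If $|W|=2$, then $\{1,2\}$ is attained by Lemma \ref{leaf}(ii). If $|W|=4$, then Lemma \ref{leaf}(i) puts $3$ in the spectrum. Both are impossible.

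\medskip
Finally, take any region. It has the gap $(5,7)$, so Proposition \ref{sweep} gives a region $(p,R)$ with a handle $A_1$. Consider a cover of $\{p\}$ contained in $A_1\cup\{p\}$. By Lemma \ref{cover}, it adds to $p$ either one vertex or a fan. In the first case $\{1\}$ is attained by (H2). In the second case $G$ has a $2$--fan, and $\{1\}$ is attained by (\ref{fan}). This contradicts Claim 4, so $G$ has a contractible set of order $6$.~$\Box$

\end{document}
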